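\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={15.6cm,23.5cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathcal S}
\newcommand{\M}{\mathrm M}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Y}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{frontmatter}

\title{Necessary and sufficient growth conditions for bounded solutions, $L^p\ (p>1)$ solutions and $L^1$ solutions of one-dimensional BSDEs}
\author{Claude}
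\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which one-sided growth conditions make a one-dimensional backward stochastic differential equation (BSDE) solvable in $L^p$ for every terminal value in $L^p$, for each $1\le p\le+\infty$. For a bound $\sgn(y)g\le f_t+H(|y|,|z|)$, where $H\ge0$ is any continuous function with at most quadratic growth in its second variable, locally uniformly in the first, the answer is an explicit integral test. The test also applies to many functions $H$ that change sign. When it holds, maximal and minimal solutions exist, also with random weights and an infinite horizon. When it fails, some equation with a deterministic generator has no $L^p$ solution. The proof rests on a converse to the test function method, which characterizes the existence of extremal solutions for every autonomous generator of locally quadratic growth, with no sign condition and in every Orlicz class.
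\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep $L^p$ solution \sep Maximal and minimal solutions \sep One-sided growth \sep Necessary and sufficient condition \sep Test function
\MSC[2020] 60H10
\end{keyword}
\end{frontmatter}

\section{Preliminaries and introduction}

Fix an integer $d\ge1$ and a horizon $0<T\le+\infty$. We work on a complete probability space $(\Omega,\F,P)$ with a $d$-dimensional Brownian motion $(B_t)_{t\ge0}$ and its augmented filtration $(\F_t)$. The set of stopping times $\tau\le T$ is denoted by $\Sigma_T$. We write $\R_+=[0,+\infty)$, $\br y=1+|y|$, and $a\asymp b$ if $a/b$ lies between two positive constants. The constant $C$ may change from line to line.

For $p>0$, $\s^p$ is the space of continuous adapted processes $Y$ with $\E\sup_t|Y_t|^p<\infty$, and $\M^p$ is the space of progressively measurable $\R^d$-valued processes $Z$ with $\E(\int|Z_t|^2\dd t)^{p/2}<\infty$. A process $Y$ is of class (D) if $\{Y_\sigma:\sigma\in\Sigma_T\}$ is uniformly integrable. A function $F$ on $\R\times\R^d$ or on $\R_+\times\R_+$ is called \emph{locally quadratic} if it is continuous and, for every $R$, there is $C_R$ such that $|F(y,z)|\le C_R(1+|z|^2)$ whenever $|y|\le R$.

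Given $\tau\in\Sigma_T$, an $\F_\tau$-measurable variable $\xi$ and a progressively measurable generator $g$, we study BSDE$(\xi,\tau,g)$:
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^\tau g(s,Y_s,Z_s)\dd s-\int_t^\tau Z_s\cdot\mathrm dB_s,\qquad t\in[0,\tau].
\end{equation}
After time $\tau$ we set $Y=\xi$ and $Z=0$.

\begin{definition}
A \emph{solution} is a progressively measurable pair $(Y,Z)$ such that, almost surely, $Y$ is continuous, $|Z|^2+|g(\cdot,Y,Z)|$ is integrable on $[0,\tau]$, and \eqref{bsde} holds. It is a \emph{bounded solution}, or $L^\infty$ solution, if $Y$ is bounded and $Z\in\M^2$. It is an \emph{$L^p$ solution}, $1<p<\infty$, if $(Y,Z)\in\s^p\times\M^p$. It is an \emph{$L^1$ solution} if $Y$ is of class (D) and $(Y,Z)\in\s^\beta\times\M^\beta$ for all $\beta\in(0,1)$. A solution is \emph{maximal} (\emph{minimal}) in a class of solutions if its first component is the largest (smallest) in that class.
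\end{definition}

Much of the work following Pardoux and Peng \cite{PP} asks how fast $g$ may grow if \eqref{bsde} is to have an $L^p$ solution for every $\xi\in L^p$. Our starting point is the paper of Fan \cite{Fan}. For continuous generators with quadratic growth in $z$, its Theorems 3.1, 5.1 and 6.1 give existence under the following one-sided conditions. The coefficients are deterministic, and $f$, $u$, $v^2$, $w^{2/(2-\alpha)}$ are integrable.
\begin{itemize}
\item For $p=\infty$: $\sgn(y)g\le u(t)l(y)+h(y)|z|^2$, where $\int\mathrm dy/l(y)$ diverges at both ends of $\R$. This extends \cite{Kob,LSM}.
\item For $1<p<\infty$: $\sgn(y)g\le f(t)+u(t)|y|+v(t)|z|$.
\item For $p=1$: $\sgn(y)g\le f(t)+u(t)|y|+(v(t)|z|)\wedge(w(t)|z|^\alpha)$ with $0<\alpha<1$. Sub-linear growth in this role goes back to \cite{BDHPS}.
\end{itemize}
Other sufficient conditions have been found in several directions.
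\begin{itemize}
\item For $p>1$ one may add a term $h(|y|)|z|^2$ with $h$ integrable and locally bounded \cite{BEO,Yang}. Non-integrable coefficients, such as $h(y)=c/y$, are treated in \cite{Bah,BT,WJ} under integrability conditions on $\xi$ adapted to $h$. Linear growth with unbounded random coefficients is treated in weighted spaces in \cite{ZZF}.
\item For $p=1$, Fan, Hu and Tang \cite{FHT1,FHT2} replaced $|z|^\alpha$ by $|z|/(\ln(e+|z|))^\beta$ with $\beta>1/2$, and then by iterated logarithmic refinements. Linear growth in $z$ is too much \cite{HT}.
\item The same authors \cite{FHT3} derived many existence theorems from a single principle: it suffices to find a convex test function satisfying a differential inequality.
\end{itemize}

In this paper we prescribe no form for the growth bound, and we find the condition that is both necessary and sufficient. A \emph{growth function} is a locally quadratic $H:\R_+\times\R_+\to\R$ with $H(0,\cdot)\ge0$. We use two assumptions on $g$, both understood $\mathrm dP\times\mathrm dt$-a.e.\ on $[0,\tau]$.

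\medskip
\noindent{\bf (1A1)} $g$ is continuous in $(y,z)$. For each $R$ there are a constant $C_R$ and a progressively measurable process $a^R\ge0$, with $\int_0^\tau a^R_t\dd t<\infty$ a.s., such that $|g(t,y,z)|\le a^R_t+C_R|z|^2$ for $|y|\le R$.

\medskip
\noindent{\bf (1A2)} There are progressively measurable processes $u>0$ and $f\ge0$, with $\int_0^\tau u_t\dd t\in L^\infty$ and $\int_0^\tau f_t\dd t\in L^p$, such that
\[
\sgn(y)g(t,y,z)\le f_t+u_tH\big(|y|,|z|/\sqrt{u_t}\big),\qquad y\neq0,\ z\in\R^d.
\]

Without a quadratic bound as in (1A1), existence can fail even for bounded data \cite{DHB}. The weight in (1A2) has the scaling of a change of time. With the weight $u+v^2+w^{2/(2-\alpha)}+e^{-t}$, Fan's conditions for finite $p$ imply (1A2) with $H(y,r)=y+r$ and $H(y,r)=y+r^\alpha$, respectively.

\begin{definition}\label{adm}
Let $1\le p\le\infty$. A growth function $H$ is \emph{$L^p$-admissible} if BSDE$(\xi,\tau,g)$ has an $L^p$ solution for every $T$, every $\tau\in\Sigma_T$, every $\F_\tau$-measurable $\xi\in L^p$ and every $g$ satisfying (1A1) and (1A2).
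\end{definition}

The answer is expressed through the functions
\begin{equation}\label{k}
k_\lambda(y):=2\sup_{r>0}\frac{H(y,r)-\lambda(1+y)}{r^2}\in(-\infty,+\infty],\qquad y\ge0,\ \lambda>0 .
\end{equation}
They are lower semicontinuous, locally bounded below, and nonincreasing in $\lambda$. For $\mu\ge0$ consider the following condition.

\medskip
\noindent{\bf (K$_\mu$)} There are $\lambda>0$ and $C$ such that
\[
\int_a^bk_\lambda(y)\dd y\le\mu\ln\frac{1+b}{1+a}+C\qquad\text{for all }0\le a\le b .
\]

Our main result, Theorem \ref{main}, states that a nonnegative growth function is $L^p$-admissible \emph{if and only if} it satisfies the following condition {\bf (C$_p$)}.
\begin{itemize}
\item For $p=\infty$: $\displaystyle\int_0^\infty\frac{\mathrm dy}{1+H^+(y,0)}=+\infty$.
\item For $1<p<\infty$: (K$_\mu$) holds for some $\mu<\min\{p-1,1\}$.
\item For $p=1$: (K$_0$) holds. For $H\ge0$ this means that some $k_\lambda$ is integrable.
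\end{itemize}
In each case maximal and minimal solutions exist. If one asks only that $Y\in\s^p$, the exact condition is (K$_\mu$) for some $\mu<p-1$. The same tests apply to functions $H$ that change sign, provided $H$ is not too negative for large $r$; see (5A1). In particular, they apply whenever $H$ is sub-quadratic in $r$.

For $p=\infty$ the sufficiency is essentially Fan's theorem, and we show that its integral condition is optimal once a free term is allowed. For finite $p$ the admissible class is much larger than those listed above. For instance, the generator
\[
g(y,z)=-y^3+|z|^{3/2}\sin y
\]
serves in \cite{Fan} as an example for bounded solutions. On a finite horizon it has maximal and minimal $L^p$ solutions for all $\xi\in L^p$ as soon as $p>1+\frac32\,4^{-1/3}\approx1.945$. This threshold is exact for the bound $H(y,r)=r^{3/2}-y^3$; see Example \ref{ex2}.

Our second result, Theorem \ref{conv}, needs no sign condition. For an arbitrary locally quadratic generator $G(y,z)$ and an arbitrary Orlicz class, extremal solutions exist in that class for all data in that class if and only if a test function exists. This is a converse to the method of \cite{FHT3}, once the test function is allowed to be non-smooth and non-convex.

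The existence proofs combine the test functions of \cite{FHT3} with the reduction to a reflected equation used in \cite{BEO,Bah}, which rests on \cite{EH}. In the converse direction we obtain the test function as the value of a control problem, in the spirit of Burkholder's method \cite{Bur84}. We also use a self-improvement argument of the type introduced by Gehring \cite{Geh}.

Section 2 collects four tools. Section 3 proves that (C$_p$) is sufficient. Section 4 proves the converse of the test function method. Section 5 proves that (C$_p$) is necessary and gives examples.

\section{An existence principle and a comparison theorem}

For an open interval $I$, let $\D(I)$ be the set of functions $\phi$ on $I$ that are locally differences of convex functions and for which the measure $\mathrm d\phi'$ has a nonnegative singular part. Here $\phi'$ is the left derivative, and $\phi''$ denotes the density of the absolutely continuous part of $\mathrm d\phi'$. Put
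\[
\LL^g\phi(t,y,z):=\tfrac12\phi''(y)|z|^2-\phi'(y)g(t,y,z).
\]
An inequality involving $\phi''$ is meant for all $z$ and for all $y$ outside a deterministic Lebesgue null set.

\begin{lemma}\label{ito}
Let $g$ and $h$ satisfy (1A1), and let $\phi\in\D(I)$ satisfy $\LL^g\phi\ge h$. Suppose that $Y$ is $I$-valued and
\begin{equation}\label{dyn}
\mathrm dY_t=-g(t,Y_t,Z_t)\dd t+\mathrm dK_t+Z_t\cdot\mathrm dB_t,
\end{equation}
where $K$ is continuous, adapted and of finite variation. Then
\[
\mathrm d\phi(Y_t)\ge h(t,Y_t,Z_t)\dd t+\phi'(Y_t)\dd K_t+\phi'(Y_t)Z_t\cdot\mathrm dB_t .
\]
\end{lemma}

\begin{proof}
Apply the It\^o--Tanaka and occupation formulas \cite[Chapter VI]{RY}, and discard the singular part of $\mathrm d\phi'$. If $N$ is the exceptional null set, then $Z_t=0$ for almost every $t$ with $Y_t\in N$. For $z=0$ the inequality $\LL^g\phi\ge h$ does not involve $\phi''$, and it extends to every $y$ by left continuity.
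\end{proof}

Let $R\ge1$. An \emph{$R$-solution} of BSDE$(\xi,\tau,g)$ is a triple $(Y,Z,K)$ satisfying \eqref{dyn} on $[0,\tau]$ and $Y_\tau=\xi$, such that $\mathrm dK$ is carried by $\{|Y|\ge R\}$ and $Y\dd K\ge0$. Every solution is an $R$-solution with $K=0$. If $y\phi'(y)\ge0$ for $|y|\ge R$, then the term $\phi'(Y)\dd K$ in Lemma \ref{ito} is nonnegative for every $R$-solution.

\begin{lemma}\label{exist}
Let $g$ satisfy (1A1), let $\Y$ be a set of processes, and let $X\ge R$ be a continuous adapted process on $[0,\tau]$ with $X_\tau>|\xi|$. Assume that
\begin{itemize}
\item[(i)] every continuous adapted process $Y$ with $|Y|\le X$ belongs to $\Y$;
\item[(ii)] every $R$-solution with $Y\in\Y$ satisfies $|Y|<X$ on $[0,\tau]$.
\end{itemize}
Then the solutions with $Y\in\Y$ include a maximal one and a minimal one.
\end{lemma}

\begin{proof}
Suppose first that $T<\infty$. After $\tau$, extend $X$ by $X_\tau$ and $g$ by $0$. We use the following case of the main theorem of Essaky and Hassani \cite{EH}, which requires no integrability. Suppose that $g$ is continuous in $(y,z)$ and that $|g(t,y,z)|\le a_t+c_t|z|^2$ for $|y|\le X_t$, where $\int_0^Ta_t\dd t<\infty$ a.s.\ and $c$ is continuous and adapted. Then the reflected equation
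\[
\mathrm dY=-g(t,Y,Z)\dd t-\mathrm dK^++\mathrm dK^-+Z\cdot\mathrm dB,\qquad Y_T=\xi,\qquad|Y|\le X,
\]
has a maximal solution. Here $K^\pm$ are continuous and nondecreasing, and $K^\pm$ increases only on $\{Y=\mp X\}$. The required bound on $g$ follows from (1A1), because the paths of $X$ are bounded.

On $[\tau,T]$, Tanaka's formula shows that $|Y-\xi|$ is a local submartingale. It is dominated by the $\F_\tau$-measurable variable $2X_\tau$ and vanishes at $T$, so $Y=\xi$ there. Thus $(Y,Z,K^--K^+)$ is an $R$-solution on $[0,\tau]$. By (i) and (ii), $|Y|<X$. Hence $K^\pm=0$ on $[0,\tau]$, and $(Y,Z)$ solves \eqref{bsde}. By (ii), every other solution in $\Y$ also solves the reflected equation, so it lies below $Y$. The minimal solution of the reflected equation is obtained from the data $(-\xi,-g(t,-y,-z))$, and the same argument applies to it.

If $T=\infty$, use the time change $t=\gamma(s)=s/(1-s)$, $s\in[0,1]$. The new filtration is again Brownian, and the new generator $\gamma'(s)g(\gamma(s),y,z/\sqrt{\gamma'(s)})$ satisfies (1A1).
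\end{proof}

The next lemma is an instance of the good-$\lambda$ method \cite{Bur73}.

\begin{lemma}\label{good}
Let $A$ and $N$ be continuous, adapted and nondecreasing on $[0,\tau]$, with $A_0=0$ and $N\ge1$. Put $\rho_a=\tau\wedge\inf\{t:N_t\ge a\}$. Suppose that, for some $\eta>0$, all $a\ge1$ and all stopping times $\sigma$,
\begin{equation}\label{loc}
\E[A_{\rho_a}-A_{\sigma\wedge\rho_a}]\le Ca^\eta P(\sigma<\rho_a).
\end{equation}
Then $\E A_\tau^{m/\eta}\le C_m\E N_\tau^m$ for every $m>0$.
\end{lemma}

\begin{proof}
Let $b,\eps>0$ and $\sigma=\tau\wedge\inf\{t:A_t\ge b^\eta\}$. Markov's inequality and \eqref{loc} with $a=\eps b$ give
\[
P(A_\tau>2b^\eta,\ N_\tau<\eps b)\le C\eps^\eta P(A_\tau\ge b^\eta).
\]
If $\eps b<1$, the event on the left is empty. Multiplying by $mb^{m-1}$ and integrating over $(0,n)$ yields
\[
(2^{-m/\eta}-C\eps^\eta)\,\E(A_\tau^{1/\eta}\wedge n)^m\le\eps^{-m}\E N_\tau^m .
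\]
Choose $\eps$ small and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{comp}
Let $T<\infty$ and $g(t,y,z)=f_t+G(y,z)$, where $G$ is locally quadratic and locally Lipschitz. Let $(U,V)$ and $(Y,Z)$ solve BSDE$(\xi,\tau,g)$ on $[t_0,\tau]$, and let $\Omega_0\in\F_{t_0}$. If, on $\Omega_0$, the pair $(U,V)$ is bounded and $Y$ is bounded below (above), then $Y\ge U$ $(Y\le U)$ on $\Omega_0$.
\end{lemma}

\begin{proof}
We treat the first case and work on $\Omega_0$. Put $D=U-Y$ and $\Delta=V-Z$. On $\{D>0\}$ both $U$ and $Y$ lie in a fixed compact interval. Distinguishing $|\Delta|\le1$ from $|\Delta|>1$, we get there
\[
|G(U,V)-G(Y,Z)|\le L(D+|\Delta|+|\Delta|^2)
\]
with a constant $L$. For $n\ge3$, the drift of $(D^+)^n$ is therefore at least
\[
n(D^+)^{n-2}\Big[\tfrac{n-1}2|\Delta|^2-LD^+\big(D^++|\Delta|+|\Delta|^2\big)\Big].
\]
Since $D^+$ is bounded, this is at least $-C(D^+)^n$ when $n$ is large. So $e^{Ct}(D_t^+)^n$ is a bounded submartingale vanishing at $\tau$, and $D^+=0$.
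\end{proof}

\section{Existence of bounded solutions, $L^p\ (p>1)$ solutions and $L^1$ solutions}

This section proves that (C$_p$) is sufficient. No lower bound on $H$ beyond the definition of a growth function is needed.

\begin{theorem}\label{suff}
Let $0<T\le\infty$, $\tau\in\Sigma_T$ and $1\le p\le\infty$. Let $H$ be a growth function, let $g$ satisfy (1A1) and (1A2), and let $\xi\in L^p$ be $\F_\tau$-measurable.
\begin{itemize}
\item[(i)] If (C$_p$) holds, then BSDE$(\xi,\tau,g)$ has a maximal and a minimal $L^p$ solution.
\item[(ii)] If $1<p<\infty$ and (K$_\mu$) holds with $\mu<p-1$, then the solutions with $Y\in\s^p$ include a maximal one and a minimal one. For each $m\in(1+\mu,p)$, all of them satisfy
\begin{equation}\label{apriori}
\br{Y_t}^m\le C\,\E[\zeta^m\mid\F_t],\qquad\zeta:=\br\xi+\int_0^\tau f_s\dd s .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
{\bf First step: the process $Y$ for $p<\infty$.} Assume (K$_\mu$), with $\mu<p-1$ if $p>1$ and with $\mu=0$ if $p=1$. Put $q=1+\mu$, $k=k_\lambda$ and $\kappa(y)=\int_0^yk(x)\dd x$. The function $k$ is locally integrable. By \eqref{k} and (1A2), whenever $y\ne0$ and $k(|y|)<\infty$,
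\begin{equation}\label{normal}
\sgn(y)g(t,y,z)\le f_t+\lambda u_t\br y+\tfrac12k(|y|)|z|^2 .
\end{equation}
Define an even function $\phi\in\D(\R)$ by $\phi(0)=1$ and
\[
\ln\phi'(y)=\kappa(y)+\max_{0\le x\le y}\big[\mu\ln(1+x)-\kappa(x)\big],\qquad y>0 .
\]
The maximum is nondecreasing and locally absolutely continuous in $y$, so $\phi''\ge k\phi'$ on $(0,\infty)$. By (K$_\mu$) we have $(1+y)^\mu\le\phi'(y)\le C(1+y)^\mu$. Hence $\phi\asymp\br y^q$, and \eqref{normal} gives
\[
\LL^g\phi\ge-Cu_t\phi(y)-Cf_t\br y^{q-1}.
\]

Let $\Y=\s^p$ if $p>1$, and let $\Y$ be the class (D) if $p=1$. Consider a $1$-solution with $Y\in\Y$. The process $E_t=\exp(C\int_0^tu_s\dd s)$ is bounded. By Lemma \ref{ito},
\[
E_t\phi(Y_t)+C\int_0^tE_sf_s\br{Y_s}^{q-1}\dd s
\]
is a local submartingale. It is of class (D), by H\"older's inequality when $p>1$. Therefore
\begin{equation}\label{sub}
\br{Y_t}^q\le C\,\E\Big[\br\xi^q+\int_t^\tau f_s\br{Y_s}^{q-1}\dd s\,\Big|\,\F_t\Big].
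\end{equation}

If $p=1$, this gives \eqref{apriori} with $m=1$. If $p>1$, fix $m\in(q,p)$ and $t$, and put $S=\sup_{s\ge t}\br{Y_s}$. By \eqref{sub}, $\br{Y_s}^q\le C\E[\zeta^q+\zeta S^{q-1}\mid\F_s]$ for $s\ge t$. Doob's inequality in $L^{m/q}$, conditionally on $\F_t$, and Young's inequality yield
\[
\E[S^m\mid\F_t]\le C\,\E[\zeta^m+\zeta^{m/q}S^{m(q-1)/q}\mid\F_t]\le\tfrac12\E[S^m\mid\F_t]+C\,\E[\zeta^m\mid\F_t].
\]
This proves \eqref{apriori}, with a constant $C\ge1$ that does not depend on the $1$-solution.

Set $X_t=1+(C\E[\zeta^m\mid\F_t])^{1/m}$. By Doob's inequalities, $X\in\s^p$ if $p>1$. If $p=1$, then $X$ is of class (D) and lies in $\s^\beta$ for all $\beta<1$. Lemma \ref{exist} now gives extremal solutions in $\Y$. This proves (ii).

{\bf Second step: the process $Z$ for $p<\infty$.} Assume in addition that $\mu<1$. Define an even function $\vartheta$ by $\vartheta(0)=0$ and
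\[
\vartheta'(y)=2\int_0^ye^{\kappa(y)-\kappa(x)}\dd x\le C\int_0^y\Big(\frac{1+y}{1+x}\Big)^\mu\dd x\le\frac{C(1+y)}{1-\mu},\qquad y\ge0 .
\]
Then $0\le\vartheta\le C\br y^2$, and $\vartheta''=2+k\vartheta'$ on $(0,\infty)$. By \eqref{normal},
\[
\LL^g\vartheta\ge|z|^2-Cf_t\br y-Cu_t\br y^2 .
\]
For a solution with $Y\in\Y$, put
\[
A_t=\int_0^t|Z_s|^2\dd s,\qquad N_t=\sup_{s\le t}\br{Y_s}+\int_0^tf_s\dd s .
\]
Apply Lemma \ref{ito} to $\vartheta(Y)$ between $\sigma\wedge\rho_a$ and $\rho_a$, localize the stochastic integral, and take expectations. This gives \eqref{loc} with $\eta=2$. By Lemma \ref{good}, $Z\in\M^p$ if $p>1$, and $Z\in\M^\beta$ for all $\beta<1$ if $p=1$. So every solution with $Y\in\Y$ is an $L^p$ solution, which proves (i) for $p<\infty$.

{\bf Third step: $p=\infty$.} Choose a smooth function $l$ with $1+H^+(y,0)\le l(y)\le2+H^+(y,0)$. Then $\Lambda(y)=\int_0^y\mathrm dx/l(x)$ is unbounded. Uniform continuity near $r=0$ and the quadratic bound show that, for every $R$, there is $C_R$ with $H(y,r)\le l(y)+C_Rr^2$ for $y\le R$.

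Consider a $1$-solution with $Y$ bounded, and put $Q_t=\Lambda(|Y_t|)+\int_0^t(f_s+u_s)\dd s$. By Lemma \ref{ito},
\[
\mathrm dQ_t\ge-C|Z_t|^2\dd t+l(|Y_t|)^{-1}\epsilon_tZ_t\cdot\mathrm dB_t,\qquad\epsilon_t=\pm1,
\]
where $C$ depends on the bound of $Y$. Hence, for $\gamma$ large, $e^{\gamma Q_t}-\int_0^t|Z_s|^2\dd s$ is a local submartingale. Since $Q$ is bounded, it follows that $Z\in\M^2$ and that $e^{\gamma Q}$ is a submartingale. Thus
\[
\Lambda(|Y_t|)\le\|Q_\tau\|_\infty\le\Lambda(\|\xi\|_\infty)+\Big\|\int_0^\tau(f_s+u_s)\dd s\Big\|_\infty .
\]
This bound does not depend on the $1$-solution. Lemma \ref{exist} applies with a large constant $X$, and with $\Y$ the set of bounded processes.
\end{proof}

\section{Characterization of solvability by test functions}

In this section $T<\infty$, and $G:\R\times\R^d\to\R$ is an arbitrary locally quadratic generator. Let $\Phi:\R\to[1,\infty)$ be continuous, even, unbounded, and strictly increasing on $\R_+$. We consider the following conditions, where $\eta>0$.

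\medskip
\noindent{\bf (T$_\Phi$)} There are $\phi\in\D(\R)$ and $C$ such that $\phi\asymp\Phi$ and $\LL^G\phi\ge-C\phi$.

\medskip
\noindent{\bf (E$_\eta$)} There is $C$ such that, for every $a\ge1$, some $\vartheta\in\D((-a,a))$ satisfies $0\le\vartheta\le Ca^\eta$ and $\LL^G\vartheta\ge|z|^2-Ca^\eta$.

\medskip
Let $\Y_\Phi$ be the set of continuous adapted processes $Y$ with $\Phi(Y)$ of class (D). Let $\Y^*_\Phi$ be the set of those with $\E\sup_t\Phi(Y_t)<\infty$. For either class $\Y$, we say that $G$ is \emph{solvable in $\Y$} if, for every $\tau\in\Sigma_T$ and every $\F_\tau$-measurable $\xi$ with $\E\Phi(\xi)<\infty$, the solutions of BSDE$(\xi,\tau,G)$ with $Y\in\Y$ include a maximal one and a minimal one.

\begin{theorem}\label{conv}
Let $G$ and $\Phi$ be as above.
\begin{itemize}
\item[(i)] $G$ is solvable in $\Y_\Phi$ if and only if (T$_\Phi$) holds.
\item[(ii)] $G$ is solvable in $\Y_\Phi^*$ if and only if (T$_{\Phi^\theta}$) holds for some $\theta\in(0,1)$.
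\item[(iii)] Let $\Phi=\br y^p$ with $p>1$, and let $G$ be solvable in $\Y^*_\Phi=\s^p$. Then all solutions with $Y\in\s^p$, for all data, are $L^p$ solutions if and only if (E$_2$) holds.
\item[(iv)] Let $\Phi=\br y$, and let $G$ be solvable in $\Y_\Phi$. Then all solutions of class (D), for all data, are $L^1$ solutions if and only if (E$_\eta$) holds for every $\eta>2$.
\end{itemize}
\end{theorem}

The proof needs four lemmas. The first replaces convexity of the test function.

\begin{lemma}\label{sign}
Let $\phi\in\D(I)$ satisfy $\LL^G\phi\ge h(y)$ for some finite function $h$. Then the sign of $\phi'$, with values in $\{-1,0,1\}$, is nondecreasing.
\end{lemma}

\begin{proof}
Divide by $|z|^2$ and let $|z|\to\infty$. This gives $\phi''\ge-2C_R|\phi'|$ on $I\cap[-R,R]$. If $b$ is $2C_R$ times the sign of $\phi'$, then $\phi'\exp(\int b)$ is nondecreasing on that set.
\end{proof}

To construct test functions, we read the equation forward in time. A \emph{forward solution} from $y$ in an open interval $I$ is a triple $(U,V,\rho)$ on the Wiener space with the following properties: $\rho$ is a stopping time with finite mean, $V$ is bounded and progressively measurable, $U$ is adapted with values in a compact subset of $I$, and
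\[
U_t=y-\int_0^tG(U_s,V_s)\dd s+\int_0^tV_s\cdot\mathrm dB_s,\qquad t\le\rho .
\]
Unless stated otherwise, $I=\R$. We write $A_t=\int_0^t|V_s|^2\dd s$ and $\delta=T/2$, and we call the forward solution \emph{short} if $\rho\le\delta$. A forward solution can be stopped at any earlier stopping time. It can also be started at a stopping time $\sigma$, by driving it with $B_{\sigma+\cdot}-B_\sigma$.

\begin{lemma}\label{value}
Let $\Psi$ be positive and continuous on $I$, and let $\gamma\ge0$, $c>0$. Suppose that every short forward solution in $I$ satisfies
\[
\E[e^{-\gamma A_\rho}\Psi(U_\rho)]\ge c\Psi(U_0).
\]
Then there is $W\in\D(I)$ with $c\Psi\le W\le\Psi$ and $\LL^GW\ge\gamma|z|^2W-\Psi/\delta$.
\end{lemma}

\begin{proof}
Put $\Gamma_t=e^{-\gamma A_t}\Psi(U_t)$ and
\[
W(y)=\inf\E\Big[\Gamma_\rho+\frac1\delta\int_0^\rho\Gamma_t\dd t\Big],
\]
where the infimum is over all forward solutions from $y$ in $I$, short or not. The choice $\rho=0$ gives $W\le\Psi$. Apply the hypothesis at $\rho\wedge t$ and average over $t\in[0,\delta]$. We obtain
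\[
c\Psi(y)\le\frac1\delta\int_0^\delta\E\Gamma_{\rho\wedge t}\dd t\le\E\Big[\Gamma_\rho+\frac1\delta\int_0^\rho\Gamma_t\dd t\Big].
\]
So $W\ge c\Psi$.

Fix $z\ne0$ and consider the linear operator
\[
L_zv=\tfrac12|z|^2v''-G(\cdot,z)v'-\gamma|z|^2v .
\]
Choose $C^2$ functions $v_0,v_1$ on $I$ with $L_zv_0=-\Psi/\delta$, $L_zv_1=0$, and $v_1=1$, $v_1'=0$ at some point. Put $\pi=\exp(-\int2G(\cdot,z)/|z|^2)$. Then $(\pi v_1')'=2\gamma\pi v_1$, so $v_1\ge1$. If $S'=1/(\pi v_1^2)$, then $S$ is strictly increasing and $L_z(v_1S)=0$.

Let $\alpha<y<\beta$ be points of $I$. The equation $\mathrm dU=-G(U,z)\dd t+z\cdot\mathrm dB$, $U_0=y$, has a strong solution up to the exit time $\rho$ from $(\alpha,\beta)$, because its scale function transforms it into an equation with a Lipschitz coefficient. Moreover $\E\rho<\infty$. At time $\rho$, continue with a nearly optimal forward solution from $\alpha$ or from $\beta$. The strong Markov property gives
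\[
W(y)\le\E\Big[e^{-\gamma|z|^2\rho}W(U_\rho)+\frac1\delta\int_0^\rho e^{-\gamma|z|^2t}\Psi(U_t)\dd t\Big].
\]
By It\^o's formula, the right side equals $v(y)$, where $v=v_0+v_1(c_1+c_2S)$ and the constants are chosen so that $v=W$ at $\alpha$ and $\beta$.

Thus $(W-v_0)/v_1$, as a function of $S$, lies below its chords. In other words, $W=v_0+v_1\,\psi\circ S$ with $\psi$ convex. Hence $W$ is locally a difference of convex functions, and, as measures,
\[
L_zW+\Psi/\delta=\tfrac12|z|^2v_1S'\dd(\psi'\circ S)\ge0 .
\]
So $W\in\D(I)$, and the desired inequality holds almost everywhere for this $z$. A countable dense set of vectors $z$ and continuity in $z$ complete the proof.
\end{proof}

Consider the following three inequalities, where $m>0$. Each is required to hold for all short forward solutions, with a single constant $C\ge1$:
\begin{align}
\Phi(U_0)&\le C\,\E\Phi(U_\rho),\label{I1}\\
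\E\sup_{t\le\rho}\Phi(U_t)&\le C\,\E\Phi(U_\rho),\label{I2}\\
\E A_\rho^m&\le C\,\E\Phi(U_\rho).\label{I3}
\end{align}

\begin{lemma}\label{ineq}
Inequality \eqref{I1} implies (T$_\Phi$). Inequality \eqref{I2} implies (T$_{\Phi^\theta}$) for some $\theta\in(0,1)$. If $\Phi=\br y^p$, then \eqref{I3} implies (E$_{p/m}$).
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{value} with $\gamma=0$ and $\Psi=\Phi$.

Assume \eqref{I2}. Put $\Gamma=\Phi(U)$ and $\Gamma^*=\sup_{t\le\rho}\Gamma_t$. For every $a>0$,
\[
\E[\Gamma^*\wedge a]\le CaP(\Gamma^*\ge a)+C\,\E[\Gamma_\rho;\ \Gamma^*<a].
\]
This is trivial for $a\le\Gamma_0$. For $a>\Gamma_0$ it follows by stopping when $\Gamma$ reaches $a$. Multiply by $\theta(1-\theta)a^{\theta-2}$, where $0<\theta<1$, and integrate over $a>0$. The result is
\[
\E(\Gamma^*)^\theta\le C(1-\theta)\E(\Gamma^*)^\theta+C\theta\,\E[\Gamma_\rho(\Gamma^*)^{\theta-1}]\le C(1-\theta)\E(\Gamma^*)^\theta+C\,\E\Gamma_\rho^\theta .
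\]
All terms are finite. For $\theta=1-1/(2C)$ we get $\Gamma_0^\theta\le2C\,\E\Gamma_\rho^\theta$. This is \eqref{I1} for $\Phi^\theta$, and the second assertion follows from the first.

Assume \eqref{I3} with $\Phi=\br y^p$, and put $\eta=p/m$. For $a\ge1$, every short forward solution in $(-a,a)$ satisfies $\E A_\rho^m\le C(2a)^p$. Hence $P(A_\rho\le C_1a^\eta)\ge1/2$, with $C_1$ independent of $a$. Lemma \ref{value} applies with $\Psi=1$, $\gamma=1/(C_1a^\eta)$ and $c=1/(2e)$. The function $\vartheta=W/(c\gamma)$ has the properties required in (E$_\eta$).
\end{proof}

The next lemma turns the failure of an inequality into a single terminal value.

\begin{lemma}\label{glue}
Suppose that \eqref{I1}, \eqref{I2} or \eqref{I3} fails. Then there are $\tau\in\Sigma_T$ with $\tau\ge\delta$, a partition $(\Omega_n)$ of $\Omega$ into sets of $\F_\delta$, and a solution $(U,V)$ of BSDE$(\xi,\tau,G)$ on $[\delta,\tau]$ with the following properties. The pair $(U,V)$ is bounded on each $\Omega_n$, we have $\E\Phi(\xi)<\infty$, and, respectively,
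\[
\E\Phi(U_\delta)=\infty,\qquad\E\sup_{\delta\le t\le\tau}\Phi(U_t)=\infty,\qquad\text{or}\qquad\E\Big(\int_\delta^\tau|V_t|^2\dd t\Big)^m=\infty .
\]
If $G$ is locally Lipschitz and $yG(y,0)\ge0$ for all $y$, one can take $\tau=T$.
\end{lemma}

\begin{proof}
For $n\ge1$, choose a short forward solution $(U^n,V^n,\rho_n)$ for which the left side of the failing inequality is at least $2^ne_n$, where $e_n=\E\Phi(U^n_{\rho_n})\ge1$. Since $\F_\delta$ is atomless, there is a partition with $P(\Omega_n)=c2^{-n}/e_n$, where $c$ is the normalizing constant. On $\Omega_n$, start the $n$th forward solution at time $\delta$ and set $\tau=\delta+\rho_n$. Put $\xi=U_\tau$. By independence, $\E\Phi(\xi)=c\sum_n2^{-n}<\infty$, while the other expectation is at least $c\sum_n1=\infty$.

Under the additional assumptions, first prolong each forward solution to time $\delta$ with $V=0$. During the prolongation $|U|$ does not increase. So $e_n$ does not increase and the left side does not decrease. We may therefore take $\rho_n=\delta$ for all $n$.
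\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
{\bf Sufficiency.} Put $\Psi=\Phi$ and $\Y=\Y_\Phi$ in (i), and $\Psi=\Phi^\theta$ and $\Y=\Y^*_\Phi$ in (ii). Let $\phi$ be given by (T$_\Psi$). Since $\phi\to\infty$ at $\pm\infty$, Lemma \ref{sign} provides $R\ge1$ such that $y\phi'(y)>0$ for $|y|\ge R$.

For an $R$-solution with $Y\in\Y$, Lemma \ref{ito} shows that $e^{Ct}\phi(Y_t)$ is a local submartingale on $[0,\tau]$. It is of class (D). Hence $\Psi(Y_t)\le C_1\E[\Psi(\xi)\mid\F_t]$ with a fixed $C_1\ge1$. Define $X\ge R$ by
\[
\Psi(X_t)=\Psi(R)+C_1\E[\Psi(\xi)\mid\F_t].
\]
Then $X\in\Y$; in (ii) this is Doob's inequality in $L^{1/\theta}$. Lemma \ref{exist} shows that $G$ is solvable in $\Y$.

Under (E$_\eta$), Lemma \ref{ito} gives \eqref{loc} for $\int_0^t|Z_s|^2\dd s$ and $N_t=\sup_{s\le t}\br{Y_s}$. Lemma \ref{good} then yields sufficiency in (iii). In (iv), the bound above gives $Y\in\s^m$ for all $m<1$. So $Z\in\M^{2m/\eta}$ for all $m<1$ and $\eta>2$, as required.

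{\bf Necessity.} Suppose that $G$ is solvable in $\Y$. Let $(U,V)$, $\tau$ and $\xi$ be as in any of the three cases of Lemma \ref{glue}. Let $\underline Y$ and $\overline Y$ be the extremal solutions of BSDE$(\xi,\tau,G)$ in $\Y$.

Fix $n$. On $[\delta,\tau]$, the process $Y'$ equal to $U$ on $\Omega_n$ and to $\overline Y$ elsewhere is the first component of a solution. Extend it to $[0,\delta]$ by solving BSDE$(Y'_\delta,\delta,G)$ in $\Y$. The result is a solution in $\Y$, so it lies between $\underline Y$ and $\overline Y$. Since $n$ is arbitrary,
\begin{equation}\label{dom}
\Phi(U_t)\le\Phi(\underline Y_t)+\Phi(\overline Y_t),\qquad\delta\le t\le\tau .
\end{equation}
In view of Lemma \ref{glue}, this forces \eqref{I1} if $\Y=\Y_\Phi$, and \eqref{I2} if $\Y=\Y_\Phi^*$. Lemma \ref{ineq} now gives necessity in (i) and (ii).

Finally, suppose that (E$_\eta$) fails, where $\eta=2$ in (iii), and where $\eta>2$ and $p=1$ in (iv). By Lemma \ref{ineq}, inequality \eqref{I3} fails for $m=p/\eta$. By \eqref{dom}, the pair $(U,V)$ given by Lemma \ref{glue} extends to a solution on $[0,\tau]$ with first component in $\Y$. Its second component is not in $\M^{2p/\eta}$, so it is not an $L^p$ solution.
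\end{proof}

\section{Necessity of the growth conditions}

We now return to growth functions. The following assumption holds with $\nu=0$ whenever $H\ge0$, and also whenever $H$ is sub-quadratic in $r$.

\medskip
\noindent{\bf (5A1)} There is $\nu\ge0$ such that $\displaystyle\limsup_{r\to\infty}\frac{2H(y,r)}{r^2}\ge-\frac\nu y$ for all $y\ge1$.

\begin{theorem}\label{main}
Let $H$ be a growth function satisfying (5A1), and let $1\le p\le\infty$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $H$ is $L^p$-admissible.
\item[(ii)] Every equation in Definition \ref{adm} has a maximal and a minimal $L^p$ solution.
\item[(iii)] $H$ satisfies (C$_p$).
\end{itemize}
If (C$_p$) fails, then for every finite $T$ one of these equations has no $L^p$ solution, and it can be chosen with $u\equiv1$ and a deterministic generator that is locally Lipschitz in $(y,z)$. If moreover $H(\cdot,0)\ge0$, one can take $\tau=T$.

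For $1<p<\infty$, if solutions are only required to satisfy $Y\in\s^p$, the same equivalences hold with (C$_p$) replaced by the condition that (K$_\mu$) hold for some $\mu<p-1$.
\end{theorem}

We first show that, under (5A1), the conditions of Section 4 imply the integral test.

\begin{lemma}\label{explicit}
Let $H$ be a growth function satisfying (5A1). Let $G$ be locally quadratic, with $G(y,z)\ge H(y,|z|)$ for $y\ge1$.
\begin{itemize}
\item[(i)] If $G$ satisfies (T$_\Phi$) with $\Phi=\br y^q$ and $q>0$, then (K$_\mu$) holds with $\mu=(q-1)^+$.
\item[(ii)] If $G$ is odd in $y$ and satisfies (E$_2$), and if (K$_{\mu'}$) holds for some $\mu'$, then (K$_\mu$) holds for some $\mu<1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{sign}, $\phi'>0$ on some half-line $[R,\infty)$ with $R\ge1$. There, (T$_\Phi$) and (5A1) give
\begin{equation}\label{ric}
\frac{\phi''(y)}{\phi'(y)}\ge2\sup_{r>0}\frac{H(y,r)-C\phi(y)/\phi'(y)}{r^2}\ge-\frac\nu y\qquad\text{a.e.}
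\end{equation}
The singular part of $\mathrm d\phi'$ is nonnegative, so $y^\nu\phi'(y)$ is nondecreasing. For $0<\eps<1$ and $y\ge R/\eps$ it follows that
\[
\eps^\nu\big(\phi(y)-\phi(\eps y)\big)\le y\phi'(y)\le2^\nu\big(\phi(2y)-\phi(y)\big).
\]
Since $\phi\asymp\br y^q$, we can fix $\eps$ so that $\phi(\eps y)\le\phi(y)/2$ for large $y$. Thus $\phi'\asymp y^{q-1}$ on some half-line $[R_1,\infty)$.

For $\lambda$ large we then have $C\phi/\phi'\le\lambda(1+y)$ on this half-line, and \eqref{ric} gives $k_\lambda\le\phi''/\phi'$. Since $\ln\phi'+\nu\ln y$ is nondecreasing,
\[
\int_a^bk_\lambda(y)\dd y\le\ln\frac{\phi'(b)}{\phi'(a)}\le(q-1)\ln\frac ba+C,\qquad R_1\le a\le b .
\]
After increasing $\lambda$, the function $k_\lambda$ is bounded on $[0,R_1]$, because $H$ is locally quadratic. This proves (i).

(ii) Let $a\ge2$ and take the function $\vartheta$ given by (E$_2$) on $(-2a,2a)$. Since $G$ is odd in $y$, we may replace $\vartheta$ by its even part. By Lemma \ref{sign}, $w:=\vartheta'\ge0$ on $(0,2a)$. For almost every $x\in(1,2a)$,
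\begin{equation}\label{ric2}
\vartheta''(x)\ge2+2\sup_{r>0}\frac{w(x)H(x,r)-Ca^2}{r^2}\ge2-\frac{\nu w(x)}x .
\end{equation}
Hence $\mathrm d(x^\nu w)\ge2x^\nu\dd x$. Integrating over $[x/2,x]$ gives $w(x)\ge2^{-\nu}x$ for $2\le x<2a$. Also, $x^\nu w$ is nondecreasing and $0\le\vartheta\le Ca^2$. Therefore $w(a)\le2C_0a$, with a constant $C_0\ge1$ independent of $a$.

Fix $L\ge2$ so large that
\begin{equation}\label{L}
2^{\nu+1}C_0\le L^{1/(2C_0)} .
\end{equation}
If $a\ge4L$ and $a/(2L)\le x\le a$, then $a^2/w(x)\le2^{\nu+2}L^2x$. So there is $\lambda$, independent of $a$, for which \eqref{ric2} implies $\vartheta''\ge2+k_\lambda w$ on this interval. We take $\lambda$ large enough that (K$_{\mu'}$) also holds with this $\lambda$. In particular, $k_\lambda$ is locally integrable.

Put $E(x)=\exp(-\int_0^xk_\lambda)$. Then $\mathrm d(Ew)\ge2E\dd x$ on $[a/(2L),a]$, and therefore
\begin{equation}\label{hardy}
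\int_{a/(2L)}^aE(x)\dd x\le C_0\,aE(a),\qquad a\ge4L .
\end{equation}
Fix $y\ge8L$ and set $J(a)=\int_{y/2}^aE(x)\dd x$ for $y\le a\le Ly$. By \eqref{hardy}, $J(a)\le C_0aJ'(a)$. Consequently
\[
L^{1/C_0}J(y)\le J(Ly)\le C_0LyE(Ly).
\]
By (5A1), $k_\lambda(x)\ge-\nu/x$ for $x\ge1$. Thus $x^{-\nu}E(x)$ is nonincreasing there, and $J(y)\ge2^{-\nu-1}yE(y)$. Together with \eqref{L}, this yields
\[
\int_y^{Ly}k_\lambda(x)\dd x=\ln\frac{E(y)}{E(Ly)}\le\mu\ln L,\qquad\mu:=1-\frac1{2C_0}<1 .
\]

Every interval $[a,b]$ is the union of a part of $[0,8L]$, of consecutive blocks $[y,Ly]$ with $y\ge8L$, and of a part of one further block. The first and last pieces contribute at most a constant, by (K$_{\mu'}$). Summing over the blocks gives (K$_\mu$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{suff} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. The same is true for the $\s^p$ version. It remains to prove necessity, using only equations of the special kind described in the theorem.

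Fix $T<\infty$. Choose a smooth function $\widetilde H$ with $H\le\widetilde H\le H+1$, and define
\[
G_2(y,z)=\sgn(y)\big[(|y|\wedge1)\widetilde H^+(|y|,|z|)-\widetilde H^-(|y|,|z|)\big],\qquad
G_1=\begin{cases}G_2,&y\ge0,\\ G_2^+,&y<0.\end{cases}
\]
Since $\widetilde H(0,\cdot)\ge0$, both generators vanish at $y=0$. They are locally Lipschitz and locally quadratic. They satisfy (1A2) with $u=f=1$, and $G_i(y,z)\ge H(y,|z|)$ for $y\ge1$. Moreover, $G_1\ge0$ for $y\le0$, and $G_2$ is odd in $y$. If $H(\cdot,0)\ge0$, then $yG_i(y,0)\ge0$. In that case Lemma \ref{glue} provides $\tau=T$, and no other terminal time is used below.

{\bf First step: the threshold $p-1$.} Let $p<\infty$ and $\Phi=\br y^p$. Assume that, for all $\tau$ and all $\xi\in L^p$, BSDE$(\xi,\tau,G_1)$ has a solution with $Y\in\s^p$ if $p>1$, or with $Y$ of class (D) if $p=1$. We claim that $G_1$ satisfies \eqref{I2} if $p>1$, and \eqref{I1} if $p=1$.

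Otherwise, take $(U,V)$, $\tau$, $\xi$ from Lemma \ref{glue}, and let $(Y,Z)$ be such a solution for these data. Since $G_1\ge0$ for $y\le0$, Tanaka's formula shows that $Y^-$ and $U^-$ are local submartingales. The first is of class (D), and the second is bounded on each $\Omega_n$. So both are at most $\E[\xi^-\mid\F_t]$ on $[\delta,\tau]$. In particular, $Y$ is bounded below on each $\Omega_n$ after time $\delta$. Lemma \ref{comp} gives
\[
-\E[\xi^-\mid\F_t]\le U_t\le Y_t,\qquad\delta\le t\le\tau .
\]
Hence $\E\sup_t\Phi(U_t)<\infty$ if $p>1$, and $\E\Phi(U_\delta)<\infty$ if $p=1$. This contradicts Lemma \ref{glue} and proves the claim.

By Lemma \ref{ineq} and Lemma \ref{explicit}(i), (K$_\mu$) holds for some $\mu<p-1$ if $p>1$, and for $\mu=0$ if $p=1$. This proves necessity for $1\le p\le2$, and for the $\s^p$ version.

{\bf Second step: the threshold $1$.} Let $2<p<\infty$. Assume that the equations with generators $G_1$ and $G_2$ have $L^p$ solutions for all data in $L^p$. By the first step, (K$_{\mu'}$) holds for some $\mu'<p-1$.

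Suppose that \eqref{I3} fails for $G_2$, with $\Phi=\br y^p$ and $m=p/2$. Take $(U,V)$, $\tau$, $\xi$ from Lemma \ref{glue}, and let $(Y,Z)$ be an $L^p$ solution for these data. By \eqref{apriori}, $Y$ is bounded on each $\Omega_n$ after time $\delta$. Lemma \ref{comp}, used in both directions, gives $Y=U$ on $[\delta,\tau]$. Hence $Z=V$ there, which contradicts $Z\in\M^p$.

So \eqref{I3} holds, and $G_2$ satisfies (E$_2$) by Lemma \ref{ineq}. Lemma \ref{explicit}(ii) gives (K$_\mu$) for some $\mu<1$. This is (C$_p$).

{\bf Third step: $p=\infty$.} Suppose that (C$_\infty$) fails, and put $h(y)=G_1(y,0)$. Then $\int_1^\infty\mathrm dy/(1+h^+(y))<\infty$. In particular, the set $\{y\ge1:h(y)<0\}$ has finite Lebesgue measure. Choose $b\ge1$ with
\[
t_*:=\int_b^\infty\frac{\mathrm dy}{1+|h(y)|}<T .
\]
For $T-t_*<t\le T$, define $U_t$ and $\tilde f_t$ by
\[
\int_b^{U_t}\frac{\mathrm dy}{1+|h(y)|}=T-t,\qquad\tilde f_t=1+2h^-(U_t),
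\]
and put $\tilde f_t=1$ for earlier times. A change of variables shows that
\[
\int_0^T\tilde f_t\dd t\le T+2\,\mathrm{Leb}\{y\ge1:h(y)<0\}<\infty .
\]
So $g=\tilde f_t+G_1$ satisfies (1A1) and (1A2), with $u=1$ and $f=\tilde f+1$. The pair $(U,0)$ solves BSDE$(b,T,g)$ on $(T-t_*,T]$, and $U_t\to\infty$ as $t\downarrow T-t_*$. By Lemma \ref{comp}, a bounded solution would lie above $U$ on this interval. Hence there is no bounded solution.
\end{proof}

We close with examples. They use the elementary identity
\[
2\sup_{r>0}\frac{ar^\alpha-b}{r^2}=c_\alpha a^{2/\alpha}b^{1-2/\alpha},\qquad c_\alpha:=\alpha\Big(1-\frac\alpha2\Big)^{2/\alpha-1},
\]
valid for $a\ge0$, $b>0$ and $0<\alpha<2$.

\begin{example}
Let $H(y,r)=a(y)r^\alpha$, where $a\ge0$ is continuous and $0<\alpha<2$. Then
\[
k_\lambda(y)=c_\alpha a(y)^{2/\alpha}\big(\lambda(1+y)\big)^{1-2/\alpha},
\]
and the factor $\lambda^{1-2/\alpha}$ can be made arbitrarily small. Hence $H$ is $L^p$-admissible for one, and then for every, $p\in(1,\infty)$ if and only if
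\[
\sup_{y\ge1}\int_y^{2y}a(x)^{2/\alpha}x^{1-2/\alpha}\dd x<\infty .
\]
It is $L^1$-admissible if and only if the same integrand is integrable over $(1,\infty)$. In particular, the constant $C$ in the classical bound $C|z|$ may be replaced by a possibly unbounded function $a(|y|)$ exactly when the averages $\frac1y\int_y^{2y}a^2$ are bounded.
\end{example}

\begin{example}\label{ex2}
Let $H(y,r)=cr^\alpha-y^n$, where $c>0$, $n>1$ and $0<\alpha<2$. Then
\[
k_\lambda(y)=c_\alpha c^{2/\alpha}\big(y^n+\lambda(1+y)\big)^{1-2/\alpha}.
\]
If $\alpha<2n/(n+1)$, then $H$ is $L^p$-admissible for every $p\ge1$. So dissipation in $y$ permits super-linear growth in $z$ even for $L^1$ data. If $\alpha>2n/(n+1)$, then $H$ is $L^p$-admissible for no finite $p$.

If $\alpha=2n/(n+1)$, then $k_\lambda(y)=c_\alpha c^{2/\alpha}/y+O(y^{-n})$ at infinity. For finite $p$, the function $H$ is then $L^p$-admissible if and only if
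\[
c_\alpha c^{2/\alpha}<\min\{p-1,1\}.
\]
For $n=3$, $\alpha=3/2$ and $c=1$, this is the threshold $p>1+\frac32\,4^{-1/3}$ announced in Section 1.
\end{example}

\begin{example}
For $H(y,r)=cr^2/(1+y)$ with $c>0$ we have $k_\lambda=2c/(1+y)$. Solutions with $Y\in\s^p$ always exist exactly when $p>1+2c$. But if $c\ge1/2$, then $H$ is $L^p$-admissible for no finite $p$. Thus the two thresholds in (C$_p$) are distinct.

For $H(y,r)=\beta y+r/\ell(r)$, with $\beta\ge0$ and $\ell\ge1$ continuous and nondecreasing, we have $k_{\beta+1}(y)\le1/(2(1+y)\ell(y)^2)$. So (C$_1$) includes the logarithmic and iterated logarithmic growth conditions of \cite{FHT1,FHT2}.
\end{example}

\begin{remark}
Assumption (5A1) cannot be dropped from Theorem \ref{main}. Choose a smooth function $\psi$ on $\R_+$ with
\[
\psi(0)=1,\qquad\psi''(0)=0,\qquad0<\psi'\le1,\qquad\int_0^y\frac{\mathrm dx}{\psi'(x)}\le1+y,\qquad\psi'(n)\to0 .
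\]
It suffices to give $\psi'$ narrow dips at the positive integers. By the Cauchy--Schwarz inequality, $\psi\asymp1+y$. Put $H=(\psi+\frac12\psi''r^2)/\psi'$. Since $H(n,0)/n\to\infty$, every $k_\lambda$ is infinite on a nonempty open set, so (K$_\mu$) fails for all $\mu$. Nevertheless, the first two steps of the proof of Theorem \ref{suff} apply with $q=1$, $\phi(y)=\psi(|y|)$ and $\vartheta'(y)=2\psi'(y)\int_0^y\mathrm dx/\psi'(x)$ for $y\ge0$. Thus $H$ is $L^p$-admissible for every finite $p\ge1$. For generators with such strongly negative quadratic terms, the exact criterion is the one in Theorem \ref{conv}.
\end{remark}

\end{document}
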